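\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\Qb}{\overline{\Q}_p}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\Nm}{\mathrm N}\newcommand{\Gal}{\mathrm{Gal}_p}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}\newcommand{\cM}{\mathcal M}
\newcommand{\sC}{\mathscr C}\newcommand{\sE}{\mathscr E}\newcommand{\sX}{\mathscr X}
\newcommand{\p}{\mathfrak p}\newcommand{\m}{\mathfrak m}\newcommand{\sw}{\mathsf w}
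\newcommand{\Hc}{\mathrm H_{\mathrm c}}\newcommand{\Ev}{\mathrm{Ev}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Ind}{Ind}

\title{On finite slope Shalika families and $p$-adic $L$-functions\\ for $\GL_{2n}$ in arbitrary weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GL_{2n}$ over a totally real field, with a Shalika model. For every self-dual parabolic, we show that the eigenvariety over the pure weight space is \'etale at each regular, strongly non-critical spin refinement of $\pi$, and that Shalika points are dense in the resulting family. At $(n,n)$-parahoric level and at Iwahori level we construct a $p$-adic $L$-function over this family. We assume nothing about the weight, the tame level, the Galois representation or the non-vanishing of $L$-values. When $\pi$ is spherical at $p$ and its Galois representation is irreducible, we also show that every spin Iwahori refinement, of any slope, lies on a Shalika family of maximal dimension.
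\end{abstract}

\section{Introduction}

Many arguments in Iwasawa theory deform an automorphic representation in a $p$-adic family, and need its $p$-adic $L$-function to deform with it. For $\GL_N$ with $N>2$, cusp forms occur in several degrees of cohomology, and even the existence of the family is a serious question.

Barrera Salazar, Dimitrov and Williams \cite{BDW} answered it for many representations with a Shalika model, by using a non-zero $p$-adic $L$-function to produce the family. Their method needs a non-zero critical $L$-value, which they obtain from a condition on the weight. Ramified primes cause further difficulties. To prove \'etaleness they assume that the Galois representation is irreducible, and to vary the $p$-adic $L$-function they assume a hypothesis on local test vectors. We prove that none of this is needed:
\begin{quote}
($\dagger$) \emph{In every weight and at every tame level, a Shalika refinement of non-critical slope lies in a unique family. This family is \'etale over the weight space, has dense Shalika points, and carries a $p$-adic $L$-function.}
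\end{quote}
We also treat families in the maximal number of variables, and refinements of critical slope.

\subsection{Set-up and previous work}

Let $F$ be a totally real field of degree $d$, with set of embeddings $\Sigma$. Fix a prime $p$ and identify $\mathbb C$ with $\Qb$. Let $G=\mathrm{Res}_{\cO_F/\Z}\GL_{2n}$, with upper triangular Borel subgroup $B=TN$ and $(n,n)$-parabolic $Q=HN_Q$. As in \cite{BDW}, a RACAR is a regular algebraic cuspidal automorphic representation of $G(\A)$, and a RASCAR is a RACAR with an $(\eta,\psi)$-Shalika model.

Fix a RASCAR $\pi$, of weight $\lambda_\pi$ and purity weight $\sw$. Then $\eta=\eta_0|\cdot|^{\sw}$ with $\eta_0$ of finite order. We take $\eta$ unramified at $p$, which is automatic under the hypotheses of \cite{BDW}. Let $S$ be the set of places $v\nmid p\infty$ at which $\pi$ ramifies. The representation $\pi$ contributes to cohomology in degrees $b,\dots,t$, where
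\[
b=dn^2,\qquad \ell=d(n-1),\qquad t=b+\ell .
\]

Let $P=MN_P$ be a proper standard parabolic whose set $R\subset\{1,\dots,2n-1\}$ of block boundaries is stable under $r\mapsto 2n-r$. Let $J\subset G(\Z_p)$ be its parahoric subgroup. For $\p|p$ and $r\in R$, put $t_{\p,r}=\diag(\varpi_\p 1_r,1_{2n-r})$ and $U_{\p,r}=[Jt_{\p,r}J]$. A \emph{$P$-refinement} $\tilde\pi=(\pi,\alpha)$ is a system of eigenvalues $\alpha_{\p,r}$ of these operators on $\pi_p^J$. It is \emph{regular} if its generalised eigenspace is a line, and \emph{spin} if
\[
\alpha_{\p,2n-r}=\eta(\varpi_\p)^{n-r}\alpha_{\p,r}\qquad\text{for all }\p,r.
\]
For $P=Q$ the last condition is empty. The \emph{Shalika refinements} of \cite[\S2.7]{BDW} are regular $Q$-refinements satisfying a further local non-vanishing condition.

A \emph{level} is a group $K=J\cdot K_S\cdot\prod_{v\notin S,\,v\nmid p}\GL_{2n}(\cO_v)$ with $\pi_S^{K_S}\neq0$. Let $\Omega$ be a small neighbourhood of $\lambda_\pi$ in the pure $P$-parabolic weight space. Its dimension is $1+d\cdot\#\{r\in R:r\leq n\}$. Let $\cD_\Omega$ be the module of parahoric distributions of \cite{BW}. The Hecke algebra $\cH$ (away from $S$) acts on the slope $\leq h$ part of $\Hc^t(S_K,\cD_\Omega)$ and defines a piece $\sE_{\Omega,h}(K)\to\Omega$ of the eigenvariety. A \emph{Shalika family} is an irreducible component in which the points coming from RASCARs are Zariski-dense.

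The refinement is \emph{strongly non-critical} if $\cD_{\lambda_\pi}\to V_{\lambda_\pi}^\vee$ induces isomorphisms on the generalised $\tilde\pi$-eigenspaces in $\Hc^\bullet$ and $\mathrm H^\bullet$ at every level. By \cite[Thm.~4.4, Rem.~4.6]{BW}, this holds if it has \emph{non-critical slope}, meaning that
\[
e_\p\, v_p\big(\lambda_\pi(t_{\p,r})\alpha_{\p,r}\big)<\min_{\sigma\in\Sigma(\p)}(1+\lambda_{\pi,\sigma,r}-\lambda_{\pi,\sigma,r+1})\qquad\text{for all }\p,r.
\]
Here $\Sigma(\p)$ is the set of embeddings inducing $\p$, and $e_\p$ is the ramification index.

Let $\Gal$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$, and let $\sX$ be its character variety. To a non-critical Shalika refinement, \cite[Thm.~A]{BDW} attaches a $p$-adic $L$-function $\cL_p(\tilde\pi)=\sum_\epsilon\cL_p^\epsilon(\tilde\pi)\in\cO(\sX)$, where $\epsilon$ runs over $\{\pm1\}^\Sigma$. The following was known about its variation.
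\begin{itemize}\setlength{\itemsep}{0pt}
\item For $P=Q$, \cite[Thm.~B]{BDW} proves \'etaleness at Whittaker new level, if the Galois representation $\rho_\pi$ is irreducible, $\lambda_\pi$ is regular for $H$, and $\cL_p(\tilde\pi)\neq0$. In \cite[Thm.~C]{BDW} the $p$-adic $L$-function is varied under a hypothesis on `Shalika new vectors' at each $v\in S$. Such vectors need not exist \cite[\S8.2]{BDW}. Dimitrov and Jorza \cite{DJ} extend these results to certain parahoric-spherical local components.
\item For $P=B$ and $F=\Q$, \cite{BDGJW} proves \'etaleness when $\lambda_{\pi,n}>\lambda_{\pi,n+1}$, and varies the $p$-adic $L$-function if moreover $S=\varnothing$. Families for other parabolics are constructed in \cite{BGW1}, in regular weight and non-critical slope.
\item Xiang \cite{Xia}, building on Urban \cite{Urb}, constructs self-dual families from twisted Lefschetz numbers. In \cite{BGW2}, following Hansen and Thorne, \'etaleness over the image in the full weight space, and freeness of cohomology, are deduced from the non-abelian Leopoldt conjecture.
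\end{itemize}

\subsection{Main results and methods}

\subsubsection{\'Etaleness of Shalika families}

\begin{thmx}\label{A}
Let $\tilde\pi$ be a regular, strongly non-critical spin $P$-refinement of a RASCAR, and let $K$ be any level. After shrinking $\Omega$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(1)] the connected component $\sC$ of $\sE_{\Omega,h}(K)$ through $\tilde\pi$ maps isomorphically to $\Omega$;
\item[(2)] $\sC$ is a Shalika family;
\item[(3)] for all $i$ and $\epsilon$, the summand of $\Hc^{b+i}(S_K,\cD_\Omega)^{\leq h,\epsilon}$ cut out by $\tilde\pi$ is free over $\cO_\Omega$ of rank $\binom{\ell}{i}\dim\pi_S^{K_S}$, and $\cH$ acts on it through $\cO_\sC=\cO_\Omega$.
\end{enumerate}
\end{thmx}

The proof uses no $L$-values. Inverse transpose acts on overconvergent cohomology over the pure weights, and on the cohomology of $\pi$ it acts with opposite signs in consecutive degrees. This sign is familiar from the theory of twisted Lefschetz numbers \cite{BS,Xia}. We observe that it forces every differential of the minimal complex at $\tilde\pi$ to vanish.

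\subsubsection{$p$-adic $L$-functions in Shalika families}

Consider the following two situations.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(Par)] $P=Q$, and $\tilde\pi$ is a strongly non-critical Shalika refinement.
\item[(Iw)] $P=B$, $\pi$ is spherical at $p$, and $\tilde\pi$ is regular, spin and of non-critical slope.
\end{itemize}
In case (Iw) the underlying $Q$-refinement satisfies (Par) by Lemma \ref{lem:good}, and $\cL_p^\epsilon(\tilde\pi)$ denotes its $p$-adic $L$-function. Call a point $y\in\sC$ of algebraic weight \emph{good} if it comes from a refined RASCAR $\tilde\pi_y$ satisfying the same condition, (Par) or (Iw), as $\tilde\pi$.

\begin{thmx}\label{B}
Assume \textup{(Par)} or \textup{(Iw)}. After shrinking $\Omega$, the good points are Zariski-dense in $\sC$, and for each $\epsilon$ there is a rigid function $\cL_p^{\sC,\epsilon}$ on $\sC\times\sX$ such that
\[
\cL_p^{\sC,\epsilon}(y,-)=c_y^\epsilon\cdot\cL_p^\epsilon(\tilde\pi_y,-),\qquad c_y^\epsilon\in\Qb^\times,
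\]
for every good point $y$. At $y=\tilde\pi$ we have $c_y^\epsilon=1$.
\end{thmx}

We do not look for explicit test vectors. Instead we let $\GL_{2n}(F_S)$ act on the family, in the spirit of Emerton and Helm \cite{EH}. Averaging over unipotent elements turns the evaluation maps of \cite{BDW} into a family of Shalika functionals, multiplied by the $p$-adic $L$-function without its Euler factors at $S$. We restore those factors by Weierstrass division. Uniqueness of Shalika models then controls the periods $c_y^\epsilon$.

\subsubsection{Refinements of arbitrary slope}

\begin{thmx}\label{C}
Let $\pi$ be a RASCAR that is spherical at $p$, with $\rho_\pi$ irreducible. Let $\tilde\pi$ be any spin $B$-refinement, possibly critical or irregular. For $K_S$ small enough, $\tilde\pi$ lies on a Shalika family of dimension $dn+1$ in $\sE_{\Omega,h}(K)$.
\end{thmx}

Spin $B$-refinements always exist, so every such $\pi$ deforms classically in all pure directions. The proof uses the framework of \cite{Urb,Xia}. Xiang states a deformation theorem for self-dual cuspidal eigensystems of $\GL_N$, which overlaps with Theorem \ref{C}. His families pass through the points where an overconvergent twisted Euler characteristic is non-zero. At a critical point, no control theorem computes this number. Our contribution is the inequality of Proposition \ref{prop:ineq}, which shows that it is still positive.

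\begin{remark}
Non-criticality cannot be dropped from Theorem \ref{A}, even for $n=1$ \cite{Bel}. We have not been able to remove irreducibility from Theorem \ref{C}, or to prove it for $P\neq B$. We construct no $p$-adic $L$-functions at critical points.
\end{remark}

\section{Automorphic preliminaries}

\subsection{Notation}

We follow \cite[\S2]{BDW}. The representation $V_\lambda$ consists of the algebraic functions on $G$ with $f(\bar bg)=\lambda(\bar b)f(g)$ for $\bar b$ lower triangular. A RACAR has weight $\lambda$ if it is cohomological for $V_\lambda^\vee$. We put $K_\infty=\mathrm O(2n)^\Sigma Z_G(\R)$ and $S_K=G(\Q)\backslash G(\A)/KK_\infty^\circ$. The signs $\epsilon$ are the characters of $K_\infty/K_\infty^\circ$. We write $\Nm$ for the norm from $F$ to $\Q$. Coefficients lie in a finite extension $L/\Q_p$, enlarged when necessary.

By \cite{Fr} and the Jacquet--Shalika classification theorem, the generalised eigenspace of a RACAR $\pi$ for the spherical Hecke algebra, in $\Hc^\bullet(S_K,V_\lambda^\vee)$ or in $\mathrm H^\bullet(S_K,V^\vee_\lambda)$, is
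\begin{equation}\label{eq:cusp}
\mathrm H^\bullet(\mathfrak g,K_\infty^\circ;\pi_\infty\otimes V_\lambda^\vee)\otimes\pi_f^K .
\end{equation}
Each $\epsilon$-part of the first factor has dimension $\binom\ell i$ in degree $b+i$.

Fix $\p|p$, with residue cardinality $q$. The \emph{parameters} $a=(a_1,\dots,a_{2n})$ of a $B$-refinement are defined by $\alpha_{\p,r}=q^{r(2n-r)/2}a_1\cdots a_r$ for $1\leq r\leq 2n$. The representation $\pi_\p$ is a constituent of the unramified principal series $\Ind a$, which is irreducible if and only if no ratio $a_i/a_j$ equals $q$. The spin condition reads $a_ia_{2n+1-i}=\eta(\varpi_\p)$. Put $\mathrm{val}=e_\p v_p$ and $\kappa_i=\sum_{\sigma\in\Sigma(\p)}(\lambda_{\sigma,i}+n+\frac12-i)$. Since $\lambda(t_{\p,r})U_{\p,r}$ preserves a lattice in cohomology,
\begin{equation}\label{eq:int}
\mathrm{val}\big(\lambda(t_{\p,r})\alpha_{\p,r}\big)=\textstyle\sum_{i\leq r}(\mathrm{val}(a_i)+\kappa_i)\geq0 .
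\end{equation}

\subsection{A criterion for Shalika models}

The next lemma is well known; compare Gan's appendix to \cite{GR}.

\begin{lemma}\label{lem:parity}
Let $\pi'$ be a RACAR of purity weight $\sw'$ with $\pi'\cong\pi'^\vee\otimes\eta'$. It has an $(\eta',\psi)$-Shalika model if and only if $\eta'_\sigma(x)=x^{\sw'}$ for all $\sigma\in\Sigma$.
\end{lemma}
\begin{proof}
Exactly one of the partial exterior and symmetric square $L$-functions of $\pi'$, twisted by $\eta'^{-1}$, has a pole at $s=1$. The first case is equivalent to having a Shalika model \cite{JS}. By descent to general spin groups \cite{AS,HS}, the parameter of $\pi'_\sigma$ preserves a non-degenerate form with multiplier $\eta'_\sigma$. This form is alternating in the first case and symmetric in the second.

The parameter is a sum of distinct irreducible two-dimensional representations $r$, each with $\det r=x^{\sw'}$ and $r\cong r^\vee\otimes\eta'_\sigma$. So the form is non-degenerate on each $r$. It is alternating there exactly when $\eta'_\sigma=\det r$.
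\end{proof}

\subsection{The duality involution}

Let $\gamma$ be the antidiagonal matrix with alternating entries $\pm1$, and put $\theta(g)=\gamma\,{}^{\mathrm t}g^{-1}\gamma^{-1}$. This involution preserves the standard pinning, and also $P$, $J$ and $K_\infty$.

Let $\pi$ be a RASCAR of weight $\lambda$. By multiplicity one, the operator $(A\varphi)(g)=\eta(\det g)\varphi(\theta g)$ preserves $\pi$. It fixes the Whittaker functional. Hence $A=\otimes_vA_v$, where $A_v$ is the involution of $\pi_v$ that fixes the local Whittaker functional and satisfies $A_v\circ g=\eta_v(\det g)\,\theta(g)\circ A_v$.

Define an involution of $V_\lambda$ by $(\vartheta f)(g)=\Nm(\det g)^{\sw}f(\theta g)$. It fixes the highest weight vector $v^+$. We denote its transpose by $\vartheta$ too. By Lemma \ref{lem:parity}, the operator $\mathbf A=A_\infty\otimes\vartheta$ on $\pi_\infty\otimes V_\lambda^\vee$ satisfies $\mathbf A\circ g=\theta(g)\circ\mathbf A$ for all $g\in G(\R)$. So it acts on $(\mathfrak g,K_\infty^\circ)$-cochains, by $\Theta_\infty\phi=\mathbf A\circ\phi\circ\wedge^i\theta$.

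\begin{proposition}\label{prop:sign}
There is a sign $c$, independent of $\pi$ and $\lambda$, such that $\Theta_\infty=(-1)^ic$ in degree $i$.
\end{proposition}
\begin{proof}
Let $K^\circ=\mathrm{SO}(2n)^\Sigma$, and let $\mathfrak s\subset\mathfrak g$ be the space of symmetric matrices that are traceless at each $\sigma$. Cochains are $K^\circ$-maps $\wedge^i\mathfrak s\to\pi_\infty\otimes V_\lambda^\vee$. We have $\gamma\in K^\circ$, and $\theta=-\mathrm{Ad}\,\gamma$ on $\mathfrak s$. Therefore
\[
\Theta_\infty\phi=(-1)^i\,\mathbf A\gamma\circ\phi,
\]
and $\mathbf A\gamma$ commutes with $\mathrm O(2n)^\Sigma$.

The restriction of $\pi_\infty$ to $G(\R)^\circ$ is a sum of modules $A_{\mathfrak q}(\lambda)$. They have distinct lowest $K^\circ$-types and are permuted transitively by $\mathrm O(2n)^\Sigma$. Here $\mathfrak q$ is the Borel subalgebra defined by a regular element $X\in\sqrt{-1}\,\mathrm{Lie}(K^\circ)$. Let $m$ be the largest eigenvalue of $X$ on $\wedge^\bullet\mathfrak s\otimes V_\lambda$. Its eigenspace $Y$ lies in $\wedge^\bullet\mathfrak s\otimes V'$, where $V'\subset V_\lambda$ is the $\mathfrak q$-stable line.

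By \cite[\S5]{VZ}, the highest weight of every $K^\circ$-type of $A_{\mathfrak q}(\lambda)$ takes a value $\geq m$ at $X$. Equality holds only for the lowest $K^\circ$-type, which has multiplicity one. So a $K^\circ$-map $\wedge^i\mathfrak s\otimes V_\lambda\to A_{\mathfrak q}(\lambda)$ has image in the lowest $K^\circ$-type, and is determined by its restriction to $Y$.

The operator $A_\infty\gamma$ permutes the constituents and commutes with $K^\circ$, so it acts by a scalar on each lowest $K^\circ$-type. The transpose of $\vartheta\gamma$ commutes with $X$, so it acts by a scalar on $V'$. Thus $\mathbf A\gamma$ acts on the cochains of $A_{\mathfrak q}(\lambda)$ by a scalar independent of $i$. By transitivity this scalar $c$ is the same for all constituents, and $c^2=1$ as $\Theta_\infty^2=1$.

It remains to vary $\lambda$. Let $\pi_\infty^0$ be the generic cohomological representation of weight $0$, with its involution $A^0$. By \cite[\S2]{LLS}, there is a unique $G(\R)$-map $\jmath:\pi_\infty^0\to\pi_\infty\otimes V_\lambda^\vee$ that pulls back (Whittaker functional)$\,\otimes\,v^+$ to the Whittaker functional, and $\jmath$ induces an isomorphism on cohomology. Uniqueness gives $\mathbf A\jmath=\jmath A^0$. Hence $c$ has the same value as in weight $0$.
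\end{proof}

\section{Overconvergent cohomology and duality}

\subsection{Weights and distributions}

A \emph{pure weight} is a character $\lambda$ of $T(\Z_p)$ together with a character $\sw_\lambda$ of $\Z_p^\times$ such that $\lambda_i\lambda_{2n+1-i}=\sw_\lambda\circ\Nm$. It is \emph{algebraic} if both characters are. The $P$-parabolic weights are those for which $\lambda/\lambda_\pi$ factors through the determinants of the blocks of $M$. We take $\Omega$ to be a closed polydisc, with universal characters $\lambda_\Omega$ and $\sw_\Omega$.

Call an algebraic weight \emph{deep} if the differences $\lambda_{\sigma,r}-\lambda_{\sigma,r+1}$, for $r\in R$, all exceed a large constant depending on $h$ and $\lambda_\pi$. In a deep weight, every eigensystem of slope $\leq h$ has non-critical slope. Deep weights are Zariski-dense in every polydisc around $\lambda_\pi$.

Let $\cA_\Omega$ be the space of locally analytic functions $f:J\to\cO_\Omega$, left invariant under $\bar N_P\cap J$, such that for each $g$ the function $m\mapsto(\lambda_\pi/\lambda_\Omega)(m)f(mg)$ on $M(\Z_p)$ lies in $V^M_{\lambda_\pi}\otimes\cO_\Omega$. Here $V^M_{\lambda_\pi}$ is the algebraic representation of $M$ of highest weight $\lambda_\pi$. Then $\cD_\Omega$ is the continuous dual of $\cA_\Omega$.

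The group $J$ acts by right translation. Let $T^+$ be the monoid generated by the $t_{\p,r}$ and the central elements $\varpi_\p^{\pm1}$. It acts on $\cD_\Omega$ through $(\tau^{-1}f)(g)=f(\tau g\tau^{-1})$ for $g\in P(\Z_p)$. This gives integral Hecke operators $U_\tau^\circ$, equal to $\lambda(\tau)U_\tau$ in an algebraic weight $\lambda$. The algebra $\cH$ is generated by these and by the spherical operators away from $S$ and $p$. Slopes refer to $U=\prod_{\p,r}(U^\circ_{t_{\p,r}})^{e_\p}$.

\subsection{Slope decompositions}\label{sec:slope}

We recall the standard construction \cite{Urb,Han,BW}. For a coefficient module $\mathcal N$, the groups $\Hc^\bullet(S_K,\mathcal N)$ are computed by a bounded complex of finite sums of copies of $\mathcal N$. The operator $[KgK]$ lifts to matrices that are independent of $\mathcal N$, with entries in the span of $Jg_pJ$. (If $K$ is not neat, one passes to a neat normal subgroup and averages.) For $\Omega$ small, the slope $\leq h$ part for $\cD_\Omega$ is a bounded complex $C$ of finite projective $\cO_\Omega$-modules. Its fibre at $\lambda$ computes $\Hc^\bullet(S_K,\cD_\lambda)^{\leq h}$. The same holds for $\mathrm H^\bullet$.

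Let $\mu$ be the centre of $\Omega$, and let $x$ be a character of $\cH$ of slope $\leq h$. The image of $\cH\otimes\cO_\Omega$ in the endomorphisms of $C$ up to homotopy is finite over $\cO_\Omega$, and rigid local rings are henselian. So after shrinking $\Omega$, there is an element $e_x\in\cH\otimes\cO_\Omega$ with value $1$ at $(x,\mu)$ that acts as an idempotent and cuts out the generalised $x$-eigenspace in weight $\mu$.

The eigensystems occurring in the fibres of $e_xC$ form a reduced affinoid $\sC_x$, possibly empty, that is finite over $\Omega$. Points of $\sC_x$ tend to $x$ as their weights tend to $\mu$. This convergence is uniform on the integral Hecke operators, since they are power-bounded functions on $\sC_x$.

\subsection{The involution in families}

Let $\eta_\Omega=\eta_0\cdot(\sw_\Omega\circ\chi_{\mathrm{cyc}})$, a character of $F^\times\backslash\A_F^\times$. It is trivial on $F_\infty^\times$ by Lemma \ref{lem:parity}, and equals $\sw_\Omega\circ\Nm$ on the units at $p$. Its value $\eta_\lambda$ at an algebraic weight is the $p$-adic avatar of $\eta_0|\cdot|^{\sw_\lambda}$. That Hecke character therefore satisfies the condition of Lemma \ref{lem:parity}.

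Purity says that $\lambda_\Omega(\theta z)=\lambda_\Omega(z)\sw_\Omega(\Nm\det z)^{-1}$ for $z\in T(\Z_p)$. Hence $(\vartheta f)(g)=\sw_\Omega(\Nm\det g)f(\theta g)$ is an involution of $\cA_\Omega$. Its transpose on $\cD_\Omega$ satisfies
\[
\vartheta\circ k=\sw_\Omega(\Nm\det k)^{-1}\theta(k)\circ\vartheta\quad(k\in J),\qquad \vartheta\circ\tau=\theta(\tau)\circ\vartheta\quad(\tau\in T^+).
\]
Local sections of the local system are functions with $\phi(gk)=k_p^{-1}\phi(g)$. By the first relation, this condition at $p$ is preserved by
\[
(\Theta\phi)(g)=\eta_\Omega(\det g)\,\vartheta\big(\phi(\theta g)\big).
\]
So $\Theta$ is an $\cO_\Omega$-linear involution on cochains, with or without compact support, in the limit over $K_S$. It commutes with $K_\infty/K_\infty^\circ$, with specialisation of the weight, and with $\cD_\lambda\to V_\lambda^\vee$. For a Hecke operator $\mathsf T$ we have $\Theta\mathsf T=\mathsf T^\theta\Theta$, where
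\[
[KgK]^\theta=\eta_\Omega(\det g)[K\theta(g)K],\qquad (U_\tau^\circ)^\theta=\eta_\Omega(\det\tau)U^\circ_{\theta\tau}.
\]
Call an eigensystem $y$ \emph{$\theta$-stable} if $y(\mathsf T^\theta)=y(\mathsf T)$ for all $\mathsf T\in\cH$. By strong multiplicity one and Lemma \ref{lem:parity},
\begin{equation}\label{eq:stable}
\text{a $\theta$-stable cuspidal eigensystem comes from a spin refinement of a RASCAR.}
\end{equation}

For coefficients $V_\lambda^\vee$, one passes to automorphic forms by replacing $\phi(g)$ with $g_\infty^{-1}g_p\phi(g)$. This replaces $\eta_\lambda$ by the complex character in the formula for $\Theta$. Hence on \eqref{eq:cusp}, for a RASCAR, Proposition \ref{prop:sign} gives
\begin{equation}\label{eq:Theta}
\Theta=\Theta_\infty\otimes A_f=(-1)^ic\cdot A_f\qquad\text{in degree }i.
\end{equation}

\section{Shalika families}

We prove Theorem \ref{A}, shrinking $\Omega$ freely. Let $x$ be the eigensystem of $\tilde\pi$. Choose $e_x$ for $\Hc^\bullet$ and $\mathrm H^\bullet$ simultaneously.

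\subsection{Freeness of cohomology}

\begin{proposition}\label{prop:free}
The $\epsilon$-part of $\mathrm H^{b+i}(e_xC)$ is free of rank $\binom\ell i\dim\pi_S^{K_S}$, and its formation commutes with specialisation. It has an automorphism $\Xi$ with $\Xi\mathsf T=\mathsf T^\theta\Xi$ for all $\mathsf T\in\cH$. The map $e_x\Hc^\bullet(S_K,\cD_\lambda)^{\leq h}\to e_x\mathrm H^\bullet(S_K,\cD_\lambda)^{\leq h}$ is bijective for all $\lambda\in\Omega$.
\end{proposition}
\begin{proof}
Since $\alpha$ is spin and regular, $A_p$ acts on its eigenline by a sign. Likewise $A$ acts by a sign on the spherical line away from $S$ and $p$. Let $c'$ be the product of these signs. As $\pi_S$ is irreducible, Jacobson density gives a left $K_S$-invariant function $f\in C_c^\infty(\GL_{2n}(F_S))$ with $f\circ A_S=cc'$ on $\pi_S^{K_S}$.

The operator $f\Theta$ preserves level $K$. Composing it with the inclusion of $e_xC$ and the projection onto $e_xC$, we get an endomorphism $\Xi$ of $e_xC$. On cohomology it satisfies $\Xi\mathsf T=\mathsf T^\theta\Xi$. By non-criticality and \eqref{eq:Theta}, it acts as $(-1)^i$ on the degree $i$ cohomology of the fibre at $\lambda_\pi$.

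Let $(\Lambda,\m)$ be the localisation of $\cO_\Omega$ at $\lambda_\pi$. Over $\Lambda$, replace $e_xC$ by a minimal complex, that is, a complex of finite free modules whose differentials $\partial^i$ vanish modulo $\m$. Then $\Xi^i=(-1)^i+E^i$, where $E^i$ has entries in $\m$. The relation $\partial^i\Xi^i=\Xi^{i+1}\partial^i$ gives
\[
2(-1)^i\partial^i=E^{i+1}\partial^i-\partial^iE^i .
\]
So the ideal $\mathfrak b$ generated by the entries of $\partial^i$ satisfies $\mathfrak b\subset\m\mathfrak b$. By Nakayama's lemma, $\partial^i=0$.

After shrinking $\Omega$, the cohomology is therefore free, commutes with base change, and has the ranks given by \eqref{eq:cusp}; and $\Xi$ is invertible. The same argument applies to $\mathrm H^\bullet$. The map from $e_x\Hc^\bullet$ to $e_x\mathrm H^\bullet$ is then a map of finite free modules. It is bijective at $\lambda_\pi$ by \eqref{eq:cusp}, hence bijective nearby.
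\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $\cM^\epsilon(K)$ be the $\epsilon$-part of $\mathrm H^t(e_xC)$, and let $\cH_S$ be the Hecke algebra of $K_S$ in $\GL_{2n}(F_S)$. The fibre of $\cM^\epsilon(K)$ at $\lambda_\pi$ is the absolutely simple $\cH_S$-module $\pi_S^{K_S}$. By Burnside's theorem and Nakayama's lemma, we may assume that
\begin{equation}\label{eq:burn}
\cH_S\otimes\cO_\Omega\longrightarrow\mathrm{End}_{\cO_\Omega}(\cM^\epsilon(K))\quad\text{is surjective.}
\end{equation}
Since $\cH$ commutes with $\cH_S$, it acts on $\cM^\epsilon(K)$ by a character $\mathbf x^\epsilon:\cH\to\cO_\Omega$. The automorphism $\Xi$ shows that $\mathbf x^\epsilon$ is $\theta$-stable.

Fix a place $v\notin S$ prime to $p$. Let $\mathsf D$ be the spherical operator at $v$ with Satake transform $\prod_{i,j}(X_i-q_vX_j)$. As $\pi_v$ is generic, $x(\mathsf D)\neq0$. So we may assume that $\mathsf D$ has no zero on $\sC_x$.

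Let $y\in\sC_x$ have deep weight $\lambda$. By Proposition \ref{prop:free} and the control theorem, $y$ occurs in the image of $\Hc^\bullet(S_K,V_\lambda^\vee)$ in $\mathrm H^\bullet(S_K,V_\lambda^\vee)$. Hence it occurs in the discrete spectrum. By \cite{MW}, a residual representation has two Satake parameters at $v$ with ratio $q_v$. Thus $y$ comes from a cuspidal representation $\pi_y$.

By \eqref{eq:cusp}, $y$ then occurs in degree $t$ with every sign. So $y$ is the specialisation of $\mathbf x^\epsilon$ for every $\epsilon$. In particular it is the only point of $\sC_x$ above $\lambda$, and $\pi_y$ is a RASCAR by \eqref{eq:stable}. By density of deep weights, $\mathbf x=\mathbf x^\epsilon$ is independent of $\epsilon$. This proves (1) and (2).

The fibre of $\cM^\epsilon(K)$ at $\lambda$ is the tensor product of $\pi_{y,S}^{K_S}$ with the generalised $y$-eigenspace in $\pi_{y,p}^J$. By \eqref{eq:burn} the second factor is a line, so $\tilde\pi_y$ is regular. Therefore $\cH$ acts by scalars on the fibre at $\lambda$ in every degree. By freeness and density, $\cH$ acts through $\mathbf x$ on all of $\mathrm H^\bullet(e_xC)$. This proves (3).\qed

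\section{$p$-adic $L$-functions over the eigenvariety}

We now assume (Par) or (Iw), and prove Theorem \ref{B}.

\subsection{Density of good points}

We use the following criterion \cite[Lem.~3.6]{DJR}. Suppose $\pi_\p=\Ind a$ is spherical with $a_ia_{2n+1-i}=\eta(\varpi_\p)$. If the $Q$-refinement $q^{n^2/2}a_1\cdots a_n$ is regular, then it is a Shalika refinement.

\begin{lemma}\label{lem:good}
In case \textup{(Iw)}, the underlying $Q$-refinement satisfies \textup{(Par)}. In both cases, every point $y\in\sC$ of deep weight is good.
\end{lemma}
\begin{proof}
Work at one prime $\p$. In case (Iw) the $a_i$ are distinct, and each ordering of them is a refinement. Let $I=\{1,\dots,n\}$, and suppose that another $n$-element set $I'$ gives the same product of parameters. Then $k=\#(I\setminus I')\geq2$. Adding the inequalities \eqref{eq:int} for $I\cap I'$ and $I\cup I'$ gives
\[
2\,\mathrm{val}\big(\lambda_\pi(t_{\p,n})\alpha_{\p,n}\big)\geq k(\kappa_n-\kappa_{n+1}).
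\]
This contradicts the slope bound. So the $Q$-refinement is regular, and hence Shalika.

Let $y$ have deep weight. We know that $\tilde\pi_y$ is regular, spin and of non-critical slope. If $P=B$, its parameters satisfy $\mathrm{val}(a_i)=-\kappa_i+O(1)$, uniformly in $y$. So no ratio equals $q$, and $\pi_{y,\p}$ is spherical.

Suppose $P=Q$. Let $a$ be the parameters of a $B$-refinement above $\tilde\pi_y$. The generic representation $\pi_{y,\p}$ is induced from twists of Steinberg representations, taken in any order \cite{Zel}. So each $a_i$ is, up to a bounded power of $q$, the first parameter of some refinement. By \eqref{eq:int}, $\mathrm{val}(a_i)\geq-\kappa_1-O(1)$.

The slope is bounded and $\kappa_1-\kappa_n$ is constant on $\Omega$. Hence $\sum_{i\leq n}\mathrm{val}(a_i)=-n\kappa_1+O(1)$, and so $\mathrm{val}(a_i)=-\kappa_1+O(1)$ for $i\leq n$. Let $\eta_y$ be the Shalika character of $\pi_y$. The numbers $\eta_y(\varpi_\p)/a_i$, for $i\leq n$, have the much larger valuation $-\kappa_{2n}+O(1)$. By self-duality they are the other $n$ parameters.

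Thus $\pi_{y,\p}$ is induced from an irreducible representation $\pi_1\otimes\pi_2$ of $\GL_n\times\GL_n$, whose factors have these two sets of parameters. By the geometric lemma and the valuations, $\pi_1\otimes\pi_2$ is the only constituent of the normalised Jacquet module that gives the eigenvalue $\alpha_{\p,n}$. As this eigenvalue occurs on $J$-invariants, $\pi_1$ and $\pi_2$ are spherical. So $\pi_{y,\p}$ is spherical, and the criterion applies.
\end{proof}

\subsection{Evaluation maps}

We rewrite the maps of \cite[\S4, \S6]{BDW} in a form that also covers $P=B$. For $F=\Q$, Iwahori evaluation maps appear in \cite{BDGJW}. We view $\chi\in\sX$ as a character of $\A_F^\times$. Let $w_n$ be the antidiagonal permutation matrix, and put
\[
u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix},\qquad \xi=u(1)\diag(1,w_n),\qquad t_p=\textstyle\prod_\p t_{\p,n}.
\]
Let $\tau_0=1$ if $P=Q$, and $\tau_0=\prod_{\p,r}t_{\p,r}$ if $P=B$. Put $\tau=t_p^n\tau_0$.

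Let $\lambda$ be pure, algebraic and dominant. Let $\Delta_r$ be the leading $r\times r$ minor of $h_1h_2^{-1}w_n$, with $\Delta_0=1$. The function
\[
v_\lambda^H(h_1,h_2)=\sw_\lambda(\Nm\det h_2)\textstyle\prod_{r=1}^n\lambda_r(\Delta_r/\Delta_{r-1})
\]
spans the line in $V^H_\lambda$ on which the diagonal $\GL_n$ acts by $\sw_\lambda\circ\Nm\circ\det$. Let $\mathcal U\subset G(\Q_p)$ be the open set of elements $g=\bar n\diag(h_1,h_2)u(X)$ with $\bar n\in\bar N_Q$ and $X$ invertible. On $\mathcal U$ put
\[
v_{\lambda,\chi}(g)=\chi_p(\det(-X))\,v^H_\lambda(h_1X,h_2).
\]
Right translation by $(h_1,h_2)\in H(\Q_p)$ multiplies this function by $\chi_p(\det h_2/\det h_1)\Nm(\det h_2)^{\sw_\lambda}$.

The functions $g\mapsto\lambda(\tau)v_{\lambda,\chi}(g\tau^{-1}\xi^{-1})$ on $J$ are the specialisations of an element $v_{\Omega,\chi}\in\cA_\Omega$. For $P=Q$ this is \cite[\S6.2]{BDW}. For $P=B$, the value at $g\in N(\Z_p)$ is $v_{\lambda,\chi}(\tau g\tau^{-1}\xi^{-1})$, and $\tau g\tau^{-1}\equiv1$ modulo every $\p$. The determinants and minors that occur are therefore units, so the formula makes sense for $\lambda_\Omega$.

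For a small open compact subgroup $K_H\subset H(\A_f)$, the space $H(\Q)\backslash H(\A)/K_H(H(\R)\cap K_\infty)^\circ$ is an oriented manifold of dimension $t$, and $h\mapsto hg$ maps it properly to $S_K$ \cite[\S4]{BDW}. We normalise integration of compactly supported classes by covering degrees. It is then independent of $K_H$ and invariant under $H(\A_f)$. Put
\[
\Ev(\Phi)(\chi)=\int\omega_\chi(h)\,\big\langle\Phi(h\xi\tau),v_{\Omega,\chi}\big\rangle,\qquad
\omega_\chi(h)=\chi\Big(\frac{\det h_1}{\det h_2}\Big)\eta_\Omega(\det h_2)^{-1}.
\]
The integrand is $K_H$-invariant by the transformation law above, so it is a class with constant coefficients. It depends on $\chi$ only through $\chi(\det(-X)\det h_1/\det h_2)$, where $\chi$ can be replaced by any locally analytic function on $\Gal$. We thus get an $\cO_\Omega$-linear map
\[
\Ev:\varinjlim_{K_S}\Hc^t(S_K,\cD_\Omega)\longrightarrow\cO(\Omega\times\sX),
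\]
compatible with specialisation. A change of variables gives
\begin{equation}\label{eq:equiv}
\Ev(h\Phi)(\chi)=\omega_\chi(h)^{-1}\Ev(\Phi)(\chi)\qquad\text{for }h\in(\GL_n\times\GL_n)(F_S).
\end{equation}
For $P=Q$, up to a non-zero constant, $\Ev$ is the map $\Ev^{\eta_0}_\beta$ of \cite[\S6.3]{BDW} with all $\beta_\p=n$.

\subsection{Evaluation at good points}

Fix $\epsilon$ and a good point $y$, of weight $\lambda$. The $y$-eigenspace in $\varinjlim_{K_S}\Hc^t(S_K,\cD_\lambda)^\epsilon$ is isomorphic to the Shalika model of $\pi_{y,S}$. For $W$ in this model, let
\[
\zeta(W,\chi)=\int_{\GL_n(F_S)}W(\diag(g,1))\,\chi(\det g)\,dg,
\]
defined by analytic continuation. By \cite[Prop.~3.1]{FJ}, the ratio $Z(W,\chi)=\zeta(W,\chi)/L(\frac12,\pi_{y,S}\otimes\chi_S)$ is a Laurent polynomial in the $\chi(\varpi_v)$, $v\in S$. For the Friedberg--Jacquet test vector $W^{\mathrm{FJ}}$ of \cite[\S2.6]{BDW}, it is a monomial $z(\chi)$ that does not depend on $y$.

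\begin{lemma}\label{lem:compare}
$\Ev(W^{\mathrm{FJ}})$ is the product of $\cL_p^\epsilon(\tilde\pi_y)$ and a non-zero constant.
\end{lemma}
\begin{proof}
For $P=Q$ this is the definition of $\cL_p^\epsilon(\tilde\pi_y)$. Let $P=B$, and write $J_Q$, $\cA^Q_\lambda$, $\cD_\lambda^Q$ for the objects attached to $Q$. We compare the two evaluations through the Jacquet module.

Put $N_0=N_Q(\Z_p)$ and $H^+=\{m\in H(\Q_p):mN_0m^{-1}\subset N_0\}$. View $\cA_\lambda^Q$ as a space of functions on $\bar Q(\Q_p)N_0$. Then $J_Q$ and $H^+$ act on $\cD_\lambda^Q$ by translation. They therefore act on the limit $\mathcal V$ of the groups $\Hc^t(S_{K^pK_p},\cD_\lambda^Q)^\epsilon$ over open subgroups $K_p\subset J_Q$. For $m\in H^+$, let $[m]$ be the operator on $\mathcal V^{N_0}$ given by $m$ followed by averaging over $N_0$.

Let $\varsigma$ be the part of the Jacquet module $(\pi_{y,p})_{N_Q}$ corresponding to the $Q$-refinement. This refinement is regular. So up to the modulus character, $\varsigma$ is an irreducible unramified principal series $\varsigma_1\otimes\varsigma_2$, with $\varsigma_2\cong\varsigma_1^\vee\otimes\eta_y$. The control theorem \cite[Thm.~4.4]{BW} is proved on coefficient modules, and applies at the levels $K_p=\{g:g\bmod p^k\in N_Q\}$. Together with Casselman's canonical lifting \cite[\S4]{Cas}, it identifies the generalised eigenspace in $\mathcal V^{N_0}$ with $\pi_{y,S}^{K_S}\otimes\varsigma$, with $[m]$ acting as $\varsigma(m)$. Let $\Psi_\phi$ correspond to $W^{\mathrm{FJ}}\otimes\phi$.

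For $\Psi\in\mathcal V$ and $g\in G(\Q_p)$ with $J_Qg^{-1}\subset\mathcal U$, put
\[
\cE(g,\Psi)=\int\omega_\chi(h)\,\big\langle\Psi(hg),v_{\lambda,\chi}(\,\cdot\,g^{-1})\big\rangle .
\]
Then $\cE(g\delta,\Psi)=\cE(g,\delta\Psi)$ for $\delta$ in $J_Q$ or $H^+$. Also $\cE(hg,\Psi)=\eta_y(\det h_2)\cE(g,\Psi)$ for $h\in H(\Q_p)$. Write $g_\beta=u(1)t_p^\beta$ and $h_X=\diag(1+\varpi^\beta X,1)$, where $\varpi=\prod_\p\varpi_\p$. For $m\in H^+$ and $X$ integral,
\[
g_\beta\,u(X)\,m=h_X\cdot g_\beta m\cdot(m^{-1}h_X^{-1}m).
\]
It follows that
\begin{equation}\label{eq:stab}
\cE(g_\beta,[m]\Psi)=\cE(g_\beta m,\Psi)\quad\text{whenever all the }m^{-1}h_Xm\text{ lie in $J_Q$ and fix }\Psi.
\end{equation}
This holds for $\beta$ large. Taking $m=t_p$ shows that $l_\chi(\phi)=\varsigma(t_p)^{-\beta}\cE(g_\beta,\Psi_\phi)$ is independent of $\beta\gg0$. Taking $m=\diag(g,g)t_p^k$ with $k$ large shows that $l_\chi$ transforms by $\eta_y\circ\det$ under the diagonal $\GL_n$. By Schur's lemma, $l_\chi=C(\chi)\,l$, where $l$ is the natural pairing of $\varsigma_1$ with $\varsigma_2$.

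Let $\phi^\circ\in\varsigma$ be spherical. Let $\phi_1\otimes\phi_2\in\varsigma$ be the image of the Iwahori eigenvector, and put $m_0=\diag(1,w_n)\tau_0$. For every $\beta\geq n$, \eqref{eq:stab} applies to $\Psi_{\phi^\circ}$ with $m=t_p$, and to $\Psi_{\phi_1\otimes\phi_2}$ with $m=m_0$ or $m_0t_p$. The Iwahori evaluation factors through $\cD_\lambda\to\cD_\lambda^Q$, and $\xi\tau=g_nm_0$. So up to non-zero constants independent of $\chi$,
\[
\cL_p^\epsilon(\tilde\pi_y,\chi)=C(\chi)\,l(\phi^\circ),\qquad \Ev(W^{\mathrm{FJ}})(\chi)=C(\chi)\,l\big(m_0(\phi_1\otimes\phi_2)\big).
\]
We have $l(\phi^\circ)\neq0$, and it remains to show that the second pairing is non-zero.

Write $\tau_0=\diag(\tau_1,\tau_2)$ and $\phi_2'=w_n\tau_2\phi_2$. The vector $\phi'_2$ is fixed by the integral upper unipotent matrices, and $\phi_1$ is a Hecke eigenvector. So the numbers $l(s\phi_1\otimes\phi_2')$, for dominant diagonal $s$, are either all zero or all non-zero. For $s$ very dominant they are given by Casselman's perfect pairing between opposite Jacquet modules \cite[\S4]{Cas}. The images of $\phi_1$ and $\phi_2'$ there are non-zero eigenvectors of the torus, with parameters $(a_1,\dots,a_n)$ and $(a_{2n},\dots,a_{n+1})$. These characters are in duality because the refinement is spin. They have multiplicity one because it is regular. So the pairing is non-zero, and we take $s=\tau_1$.
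\end{proof}

\begin{proposition}\label{prop:ev}
The identification with the Shalika model of $\pi_{y,S}$ can be scaled so that, for all $W$ and $\chi$,
\[
\Ev(W)(\chi)=z(\chi)^{-1}Z(W,\chi)\,\cL_p^\epsilon(\tilde\pi_y,\chi).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:compare} we may arrange this for $W=W^{\mathrm{FJ}}$. For fixed $\chi$, the functionals $\Ev(-)(\chi)$ and $Z(-,\chi)$ both have the equivariance \eqref{eq:equiv}. By \cite{CS}, an irreducible representation of $\GL_{2n}(F_v)$ has at most one equivariant functional, up to scalar, for all but finitely many characters of $(\GL_n\times\GL_n)(F_v)$. So the identity holds when each $\chi(\varpi_v)$ avoids a finite set. As $\varpi_v$ has infinite order in $\Gal$, such $\chi$ are Zariski-dense in $\sX$.
\end{proof}

\subsection{Euler factors in families}

\begin{lemma}\label{lem:euler}
After shrinking $\Omega$, for each $v\in S$ there is $E_v\in\cO_\Omega[X]$ with $L(\frac12,\pi_{y,v}\otimes\chi_v)^{-1}=E_v(y,\chi(\varpi_v))$ for all good $y$ and all $\chi$.
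\end{lemma}
\begin{proof}
Apply Theorem \ref{A} with $K_S=\prod_vK_{1,v}(m_v)$, the Whittaker new level of $\pi$. Then $\cM^\epsilon(K)$ has rank one, so $\pi_{y,S}^{K_S}$ is a line for every good $y$. At a level above the conductor the invariants have dimension greater than one \cite{Ree}. So $\pi_{y,v}$ has conductor $m_v\geq1$.

By \cite{KY}, we then have $L(s,\pi_{y,v})^{-1}=\sum_{i=0}^{2n-1}(-1)^iq_v^{i(i-2n)/2}b_i\,q_v^{-is}$, where $b_i$ is the eigenvalue of the double coset of $\diag(\varpi_v1_i,1_{2n-i})$ on the new vector. These double cosets act on $\cM^\epsilon(K)$ by elements of $\cO_\Omega$.
\end{proof}

We view $E_v$ as a function on $\Omega\times\sX$. No specialisation $E_v(y,-)$ is a zero divisor.

\begin{lemma}\label{lem:div}
Let $\mathcal F\in\cO(\Omega\times\sX)$. Suppose $E_v(y,-)$ divides $\mathcal F(y,-)$ for every good $y$. Then after shrinking $\Omega$, $E_v$ divides $\mathcal F$.
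\end{lemma}
\begin{proof}
Write $\Gal$ as the product of a finite group and $\Z_p^k$, so that $\varpi_v$ projects to $(p^m,0,\dots,0)$. Each of the finitely many components of $\sX$ is then an open polydisc with coordinates $X_1,\dots,X_k$. On it, $\chi(\varpi_v)$ is a root of unity times $(1+X_1)^{p^m}$. So $E_v$ is a polynomial in $X_1$ over $\cO_\Omega$.

Scale this polynomial to have Gauss norm $1$ at $\lambda_\pi$. Shrink $\Omega$ so that its coefficients are congruent modulo $p$ to their values at $\lambda_\pi$. By Weierstrass preparation, it is a unit times a distinguished polynomial $D$. Weierstrass division on the closed polydiscs of radius close to $1$ gives a unique expression
\[
\mathcal F=D\,\mathcal G+\textstyle\sum_{i<\deg D}r_iX_1^i,
\]
with $r_i$ independent of $X_1$. By uniqueness in each fibre, the $r_i$ vanish at every good $y$. By Lemma \ref{lem:good} they are zero.
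\end{proof}

\subsection{Proof of Theorem \ref{B}}

Fix $\epsilon$, and scale the identifications as in Proposition \ref{prop:ev}. Choose $W$ in the Shalika model of $\pi_S$ with $W(1)=1$, and a level $K$ fixing it. Lift $W$ to a class $\Phi\in\cM^\epsilon(K)$. After shrinking, $\Phi$ is non-zero in every fibre. Let $\cM$ be the $\Qb$-span of the $\GL_{2n}(F_S)$-translates of $\Phi$. Every $\Psi\in\cM$ is an eigenclass for $\cH$, and so specialises at a good point $y$ to a Shalika function $W_{\Psi,y}$.

\emph{Construction.} For an open subgroup $K'\subset\prod_{v\in S}\GL_n(\cO_v)$, choose a Schwartz function $\varphi$ on $\mathrm M_n(F_S)$ with
\[
\textstyle\int\varphi(X)\psi(\tr gX)\,dX=\mathrm{vol}(K')^{-1}\mathbf 1_{K'}(g).
\]
Put $\mathsf T_{K'}=\int\varphi(X)u(X)\,dX$. This operator multiplies $W(\diag(g,1))$ by the function above. Hence $\zeta(\mathsf T_{K'}W,\chi)=W(1)$ if $\diag(K',1)$ fixes $W$.

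For $\Psi\in\cM$, put $\cS(\Psi)=z\cdot\Ev(\mathsf T_{K'}\Psi)$, where $\diag(K',1)$ fixes $\Psi$. Write $E=\prod_{v\in S}E_v$. By Proposition \ref{prop:ev} and Lemma \ref{lem:euler}, for every good $y$ we have
\begin{equation}\label{eq:S}
\cS(\Psi)(y,-)=W_{\Psi,y}(1)\cdot E(y,-)\cdot\cL_p^\epsilon(\tilde\pi_y,-).
\end{equation}
By density of good points, $\cS$ is independent of $K'$, is linear, and transforms by $\eta_\Omega\otimes\psi$ under the Shalika subgroup. Applying Lemma \ref{lem:div} to each $v$ in turn, we may define
\[
\cL_p^{\sC,\epsilon}=\cS(\Phi)/E\in\cO(\sC\times\sX).
\]
It satisfies the required identity with $c_y^\epsilon=W_{\Phi,y}(1)$, which is $1$ at $\tilde\pi$.

\emph{Non-vanishing of the periods.} We show that, after shrinking, $W_{\Phi,y}(1)=0$ implies $\cL_p^\epsilon(\tilde\pi_y)=0$. At such a point we can then take $c_y^\epsilon=1$. Some translate of $W_{\Phi,y}$ is non-zero at $1$. So by \eqref{eq:S}, it suffices to show that $\cS(\Phi)$ divides every $\cS(\Psi)$. We may assume $\cS\neq0$.

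Choose $\chi_0$ such that the map $s(\Psi)=\cS(\Psi)(-,\chi_0)$ is non-zero. It takes values in the noetherian domain $\cO=\cO_\Omega\widehat\otimes\mathbb C_p$. Let $\mathfrak a\subset\cO$ be the ideal generated by $s(\cM)$, and let $\m$ be the ideal of $\lambda_\pi$.

We claim that the map $\cM\to\mathfrak a/\m\mathfrak a$ factors through the specialisation $\cM\to\pi_S$. Let $\Psi$ specialise to zero, and let $K''$ be a level fixing it. Choose $\Psi_1,\dots,\Psi_k\in\cM$ of level $K''$ lifting a basis of $\pi_S^{K''_S}$. By Theorem \ref{A} they form a basis of $\cM^\epsilon(K'')$ over a smaller polydisc. There $\Psi=\sum b_j\Psi_j$ with each $b_j$ vanishing at $\lambda_\pi$, and $s(\Psi)=\sum b_js(\Psi_j)$. Shrinking does not change $\mathfrak a/\m\mathfrak a$, so the claim follows.

The resulting map $\pi_S\to\mathfrak a/\m\mathfrak a$ is equivariant for the Shalika subgroup. By uniqueness of Shalika functionals \cite{CS}, it factors through $W\mapsto W(1)$. So $\mathfrak a/\m\mathfrak a$ is spanned by $s(\Phi)$. By Nakayama's lemma, we can shrink $\Omega$ so that $\mathfrak a=s(\Phi)\cO$. Finally \eqref{eq:S} and density give $s(\Phi)\cS(\Psi)=s(\Psi)\cS(\Phi)$. Hence $\cS(\Psi)\in\cO\cdot\cS(\Phi)$, as required.\qed

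\section{Shalika families at arbitrary slope}

We prove Theorem \ref{C}, so $P=B$. Let $x$ be the eigensystem of $\tilde\pi$. To compare different algebraic weights $\mu$, we describe eigensystems by the unnormalised operators $U_\tau=\mu(\tau)^{-1}U_\tau^\circ$.

\subsection{Local traces}

\begin{lemma}\label{lem:idem}
For $K_S$ small and $\theta$-stable, there is an idempotent $f\in\cH_S$ with $f^\theta=f$ (for the character $\eta$) and the following property. On an irreducible generic representation $\pi'\cong\pi'^\vee\otimes\eta$ of $\GL_{2n}(F_S)$, the trace of $fA_S$ is $0$ or $1$. On $\pi_S$ it is $1$.
\end{lemma}
\begin{proof}
Work in the Bernstein block of $\pi_S$. There the functor of Whittaker coinvariants is the tensor product with a Bernstein component of a Gelfand--Graev representation. This component is finitely generated \cite{BH} and projective \cite[\S8]{ChS}. So for $K_S$ small, the map $\mathrm{pr}:\pi'^{K_S}\to\pi'_{N,\psi}$ has a section $\iota$ that is functorial in $\pi'$.

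We may assume $\eta(\det K_S)=1$. The involution $\pi'\mapsto(\pi'\circ\theta)\otimes\eta$ preserves the block and both functors. By averaging, we can take $\iota$ invariant under it. By Yoneda's lemma, $\iota\circ\mathrm{pr}$ is given by an idempotent $f=f^\theta$ in this block of $\cH_S$. For $\pi'$ as in the statement and in the block, $\mathrm{pr}\circ A_S=\mathrm{pr}$. So $fA_S=f$ is a projector of rank one.
\end{proof}

\begin{lemma}\label{lem:unr}
Let $\pi'_v$ be an irreducible unramified principal series with a Shalika model. Then $A_v$ fixes the spherical vector. Its trace on the generalised eigenspace of any spin $B$-refinement is a positive integer.
\end{lemma}
\begin{proof}
By \cite[Prop.~1.3]{AG}, $\pi_v'=\Ind a$ with $a_ia_{2n+1-i}=\eta(\varpi_v)$. For the second claim, take $a$ to be the parameters of the refinement. The operator $\phi\mapsto\eta(\det)\cdot(\phi\circ\theta)$ preserves $\Ind a$ and the Jacquet integral, so it equals $A_v$. It fixes the spherical vector.

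It also permutes the Bruhat basis of the Iwahori invariants, by $\phi_w\mapsto\phi_{\theta(w)}$. The $U_\tau$ preserve the filtration by length and act diagonally on its graded pieces. So the trace is the number of $\theta$-fixed $w$ whose diagonal entry is the given refinement. The element $w=1$ is one of them.
\end{proof}

\subsection{Twisted multiplicities}

Fix $K$ and $f$ as in Lemma \ref{lem:idem}. For $\mathcal N=\cD_\mu$ or $V_\mu^\vee$, and a finite slope eigensystem $y$, put
\[
m(\mathcal N,y)=c\sum_i(-1)^i\tr\big(\mathrm{pr}_y\,f\Theta\mid\Hc^i(S_K,\mathcal N)\big),
\]
where $\mathrm{pr}_y$ projects to the generalised eigenspace. This is zero unless $y$ is $\theta$-stable. In purity weight $\sw$ we have $(f\Theta)^2=f$, so it is an integer bounded by the dimension of that eigenspace. In the notation of \S\ref{sec:slope}, the function
\begin{equation}\label{eq:an}
\mu'\longmapsto\sum_{y\in\sC_x\text{ of weight }\mu'}m(\cD_{\mu'},y)
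\end{equation}
is analytic on $\Omega$, being a Lefschetz number on the complex $C$.

Suppose $y$ is cuspidal, of weight $\mu$ and purity weight $\sw$, and spherical at $p$. Then \eqref{eq:stable}, \eqref{eq:Theta} and the two lemmas give
\begin{equation}\label{eq:pos}
m(V_\mu^\vee,y)\geq0,\qquad\text{and}\qquad m(V_{\lambda_\pi}^\vee,x)>0 .
\end{equation}

Let $\mathsf W$ be the group of $\theta$-fixed elements in the absolute Weyl group of $G$. It is a Coxeter group of type $C_n^\Sigma$, with sign character $\sgn$. It has one simple reflection for each pair $(\sigma,r)$ with $r\leq n$. Its dot action preserves pure weights and their purity weights. The following is a twisted form of a formula of Urban \cite{Urb}; compare \cite{Xia}.

\begin{proposition}\label{prop:weyl}
For $\mu$ pure, algebraic and dominant, $m(V_\mu^\vee,y)=\sum_{w\in\mathsf W}\sgn(w)\,m(\cD_{w\cdot\mu},y)$.
\end{proposition}
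\begin{proof}
We use unnormalised actions, and replace each $\cD_{w\cdot\mu}$ by a Banach module of distributions of fixed radius. This does not change finite slope cohomology. Let $\tau\in T^+$ be a multiple of the element defining $U$, and let $\delta\in J\tau J$. We first show that
\begin{equation}\label{eq:loc}
\tr(\delta\vartheta\mid V_\mu^\vee)=\textstyle\sum_w\sgn(w)\tr(\delta\vartheta\mid\cD_{w\cdot\mu}).
\end{equation}
The map $g\mapsto\delta\theta(g)$ contracts $J\bar B/\bar B$, and its inverse contracts $JB/B$. Each therefore has a fixed point. As $J$ acts transitively on the product of these two sets, there is $k\in J$ with $k^{-1}\delta\theta(k)\in\tau T(\Z_p)$. Replacing $\delta$ by this element multiplies all terms of \eqref{eq:loc} by the same scalar. So we may assume $\delta\in\tau T(\Z_p)$.

The transpose of $\delta\vartheta$ on $\cD_\nu$ then sends a function $\phi$ on $N(\Z_p)$ to $g\mapsto\nu(\delta)^{-1}\phi(\delta\theta(g)\delta^{-1})$. Its trace is
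\[
\nu(\delta)^{-1}\det\big(1-\mathrm{Ad}(\delta)\theta\mid\mathrm{Lie}\,N\big)^{-1}.
\]
Since $\theta$ is pinned and $\vartheta$ fixes $v^+$, \eqref{eq:loc} is now Jantzen's twisted character formula \cite{Jan}.

Lift $U$, $f\Theta$ and $\mathsf T\in\cH$ to the complexes of \S\ref{sec:slope}. For $j\geq1$, the matrix entries of $U^j\mathsf Tf\Theta$ are linear combinations of such operators $\delta\vartheta$, with coefficients independent of the module. So its Lefschetz traces satisfy the identity \eqref{eq:loc}. By Riesz theory, the projector onto a generalised eigenspace of $U$ with non-zero eigenvalue is a limit of polynomials in $U$ without constant term. The identity therefore holds for $\mathsf Tf\Theta$ on these finite-dimensional eigenspaces, and hence on their cohomology. Finally choose $\mathsf T$ to act there as $\mathrm{pr}_y$.
\end{proof}

\begin{lemma}\label{lem:cusp}
Let $y$ occur in some $\Hc^\bullet(S_K,V_\mu^\vee)$. If its spherical eigenvalues are uniformly close enough to those of $x$, then $y$ is cuspidal.
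\end{lemma}
\begin{proof}
By \cite{Fr}, $y$ is the eigensystem of an isobaric sum of twists of regular algebraic cuspidal representations. By \cite{HLTT} it has a Galois representation $\rho_y$, which is reducible unless $y$ is cuspidal. By Chebotarev's theorem, $\tr\rho_y$ is uniformly close to $\tr\rho_\pi$. As $\rho_\pi$ is irreducible, there are $g_1,\dots,g_{4n^2}$ with $\det(\tr\rho_\pi(g_ig_j))\neq0$. The same then holds for $\rho_y$, so $\rho_y$ is irreducible.
\end{proof}

\begin{proposition}\label{prop:ineq}
Let $\mu\in\mathsf W\cdot\lambda_\pi$. Then $m(\cD_\mu,x)\geq0$. If $s$ is the simple reflection attached to $(\sigma,r)$ and $\mu_{\sigma,r}\geq\mu_{\sigma,r+1}$, then
\[
m(\cD_\mu,x)\geq m(\cD_{s\cdot\mu},x).
\]
\end{proposition}
\begin{proof}
Let $\mathsf W'=\{1\}$ for the first claim, and $\mathsf W'=\{1,s\}$ for the second. We must show that $\sum_{w\in\mathsf W'}\sgn(w)\,m(\cD_{w\cdot\mu},x)\geq0$.

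Choose a dominant weight $\nu$, pure of weight $0$, whose stabiliser in $\mathsf W$ is $\mathsf W'$. Put $\mu_k=\mu+k!\,\nu$. For large $k$ this weight is dominant. For $w\in\mathsf W'$, the weights $w\cdot\mu_k=w\cdot\mu+k!\,\nu$ tend to $w\cdot\mu$.

For $w\in\mathsf W'$, let $\sC_w$ be the space $\sC_x$ of \S\ref{sec:slope} centred at $w\cdot\mu$. Let $Y_k$ be the union, over $w\in\mathsf W'$, of the fibres of $\sC_w$ at $w\cdot\mu_k$. The normalisations of $U_\tau$ in these weights differ by a factor independent of $k$. So in each normalisation the elements of $Y_k$ tend to $x$. For large $k$, an element of $Y_k$ that occurs in weight $w\cdot\mu_k$ then lies in $\sC_w$, because the corresponding $e_x$ is close to $1$ there.

By continuity of \eqref{eq:an}, the integers $\sum_{y\in Y_k}m(\cD_{w\cdot\mu_k},y)$ tend $p$-adically to $m(\cD_{w\cdot\mu},x)$. They are bounded by the rank of the complex, so they equal their limit for large $k$.

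Now let $w\notin\mathsf W'$. Then $w\nu-\nu$ is a non-zero sum of negative roots. So the slope of $y\in Y_k$, normalised for the weight $w\cdot\mu_k$, tends to $-\infty$. Normalised slopes are non-negative, so $y$ does not occur in that weight. Proposition \ref{prop:weyl} therefore gives, for large $k$,
\[
\sum_{w\in\mathsf W'}\sgn(w)\,m(\cD_{w\cdot\mu},x)=\sum_{y\in Y_k}m(V_{\mu_k}^\vee,y).
\]

By Lemma \ref{lem:cusp}, every $y$ that contributes on the right is cuspidal. Its parameters at $\p$ satisfy
\[
a_i(y)/a_j(y)=\big(a_i(x)/a_j(x)+o(1)\big)\cdot(\nu_j/\nu_i)(\varpi_\p)^{k!}.
\]
As $\nu$ is dominant, $(\nu_j/\nu_i)(\varpi_\p)$ is either $1$ or of non-zero valuation. Also $a_i(x)/a_j(x)\neq q$, since $\pi_\p$ is generic and spherical. So for large $k$ no ratio equals $q$, and $\pi_y$ is spherical at $p$. By \eqref{eq:pos}, the right-hand side is non-negative.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

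By \eqref{eq:pos} and Proposition \ref{prop:weyl}, $m(\cD_{w\cdot\lambda_\pi},x)\neq0$ for some $w\in\mathsf W$. Applying Proposition \ref{prop:ineq} along a reduced expression for $w$ gives
\[
m(\cD_{\lambda_\pi},x)\geq m(\cD_{w\cdot\lambda_\pi},x)>0 .
\]
So the function \eqref{eq:an} has no zero on a small polydisc $\Omega$ of dimension $dn+1$ around $\lambda_\pi$. Above each deep weight in $\Omega$ there is therefore a $\theta$-stable point $y\in\sC_x$. It is classical by the control theorem, cuspidal by Lemma \ref{lem:cusp}, and comes from a RASCAR by \eqref{eq:stable}. The top degree in which it occurs is $t$, so it lies in the support of $\mathrm H^t(e_xC)$, that is, in $\sE_{\Omega,h}(K)$.

The Zariski closure of these points is finite over $\Omega$ with dense image. So one of its irreducible components maps onto $\Omega$. This component has dimension $dn+1$ and is thus a Shalika family. It contains $x$, which is the only point of $\sC_x$ above $\lambda_\pi$.\qed

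\end{document}
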